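\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\bs}{{\boldsymbol{s}}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\by}{{\boldsymbol{y}}}
\newcommand{\bz}{{\boldsymbol{z}}}
\newcommand{\bxi}{{\boldsymbol{\xi}}}
\newcommand{\bnu}{{\boldsymbol{\nu}}}
\newcommand{\ccap}{\mathsf{cap}}

\begin{document}

\title{$k$-mer Frequencies Determine the Entropy of\\ Duplication, Substitution, and Deletion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A string that grows by random mutations is an information source, and its entropy limits how well it can be compressed. Lou, Farnoud, Schwartz, and Bruck bounded this entropy from above using the limiting $k$-mer frequencies, and conjectured that their bounds are close to the true value. We prove that the bounds converge to the entropy as $k\to\infty$, in every system of local mutations with finite mean size and positive net growth. We also show that the frequencies converge almost surely in all such mixtures of substitutions, insertions, deletions, and tandem and interspersed duplications. For tandem duplication with substitution and deletion, the relative error of the $k$th bound is at most $\bar\ell/k$ for an explicit constant $\bar\ell$, and neither the constant nor the order $1/k$ can be improved in general. For interspersed duplication, the entropy is the expected entropy of the limiting symbol distribution.
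\end{abstract}

\section{Introduction}

\IEEEPARstart{G}{enomes} are shaped by long sequences of small edits. A simple model of this process starts from a fixed string $\bs_0$ and applies one random mutation in each step, producing $\bs_1,\bs_2,\dotsc$. The entropy per symbol of $\bs_n$, for large $n$, measures the diversity that the mutations create. It is hard to compute, because many mutation histories lead to the same string. The frequencies of the words of length $k$, or $k$-mers, are much more accessible. In this paper we show that they determine the entropy.

A substitution changes one symbol, a deletion removes a block, and an insertion adds a random block. A duplication copies a block and places the copy either right after the original (tandem duplication) or at an independent random position (interspersed duplication). Lou, Farnoud, Schwartz, and Bruck~\cite{lou} studied systems with tandem duplications and substitutions (TDS) and systems with interspersed duplications (ID), both with bounded duplication lengths. For TDS systems they proved that the $k$-mer frequencies converge to the null space of an explicit matrix, and that the entropy $\cH_\infty$ is at most the capacity $\ccap(\Gamma_k)$ of the limit set $\Gamma_k$. They conjectured that these bounds are close to the entropy and asked for lower bounds. They also left open the entropy of ID systems, and all systems with deletions or with other mixtures of mutations.

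We first prove that all $k$-mer frequencies converge almost surely for every mixture of the five kinds of mutation, provided only that the mutation lengths have finite mean and the string grows on average. The limit is a stationary process $\bxi$, whose law may be random. We then prove that the entropy exists as a limit and that
\[
\cH_\infty=\ev\,h(\bxi),
\]
where $h$ denotes the entropy rate. For TDS systems with substitutions, this says that $\cH_\infty=\lim_k\ccap(\Gamma_k)$. The entropy theorem holds for general context-dependent mutations, in a form that does not require the frequencies to converge.

Next, we determine how close the bounds are. Suppose that substitutions occur, and that tandem duplications and deletions of length $\ell$ have probabilities $q_\ell$ and $d_\ell$. We show that
\begin{equation}\label{eq:intro}
\Bigl(1-\frac{\bar\ell}{k}\Bigr)\ccap(\Gamma_k)\le\cH_\infty\le\ccap(\Gamma_k),
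\qquad
\bar\ell=\frac{\sum_{\ell\ge1}\ell^2q_\ell}{\sum_{\ell\ge1}\ell(q_\ell-d_\ell)}.
\end{equation}
In TDS systems the constant $\bar\ell$ is optimal for every bounded distribution of duplication lengths. For single-symbol duplications, the factor $1-1/k$ is optimal for each $k$. In the binary case of that system, the error has exact order $1/k$ if the substitution probability is below $1/5$, and smaller order if it is above $1/5$.

In earlier work, Elishco, Farnoud, Schwartz, and Bruck~\cite{polya} studied binary duplications of length one. They found the entropy for end, interspersed, and noiseless tandem duplication, and gave bounds for noisy tandem duplication. Ben-Tolila and Schwartz~\cite{rc} used $k$-mer frequencies to show that a reverse-complement duplication system has entropy zero. Elishco~\cite{elishco} studied the limits of the frequencies when symbols are replaced by random nonempty words, and Koram and Elishco~\cite{koram} proved a central limit theorem in that setting. Neither paper gives lower bounds on entropy. Messer, Arndt, and L\"assig~\cite{messer1,messer2} analyzed two-point correlations under duplications, substitutions, insertions, and deletions; the two-point recursion and the power law that we use below go back to them. For the related model in which all symbols are rewritten simultaneously, Gohlke, Mitchell, Rust, and Samuel~\cite{gohlke} expressed the entropy of the frequency measure through the entropies of the finite words.

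Our convergence proof combines stochastic approximation, as in~\cite{lou,borkar}, with duality in the sense of interacting particle systems~\cite{liggett}. Our entropy bounds compare the entropy produced in a window with that produced in the whole string. This idea is in the spirit of Holley's free-energy method~\cite{holley}, and one pigeonhole step resembles Tao's entropy decrement argument~\cite{tao}.

Section~\ref{sec:pre} defines the model. Section~\ref{sec:SA} proves the convergence of the frequencies, and Section~\ref{sec:ent} proves the entropy theorem. Section~\ref{sec:TDS} contains the proof of~\eqref{eq:intro} and of its optimality. Section~\ref{sec:ID} treats interspersed duplication, and Section~\ref{sec:con} lists open problems.

\section{Notation and Preliminaries}\label{sec:pre}

The alphabet is $\cA=\Z_m$ with $m\ge2$, and logarithms are to base $m$. For a sequence $X$ and an interval of integers $W=[i,j]$, we write $X_W$ or $X_i^j$ for $X_i\dotsm X_j$. Let $\cP$ be the compact metrizable space of shift-invariant probability measures on $\cA^\Z$. For $\bx\in\cP$, let $x^\bu$ be the probability of the word $\bu$, and define
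\[
H_k(\bx)=-\sum_{\bu\in\cA^k}x^\bu\log x^\bu,\qquad h_k=H_k-H_{k-1},\qquad h=\lim_{k\to\infty}h_k,
\]
with $H_0=0$. Recall that $1\ge h_1\ge h_2\ge\dots\ge0$. Hence $H_k/k$ is nonincreasing and at least $h_k$, and
\begin{equation}\label{eq:concave}
H_j\le H_k+(j-k)h_k\qquad\text{for all }j\ge0.
\end{equation}

A \emph{mutation type} $\tau$ consists of integers $a,b,c\ge0$ and a rule. Given $\bx\in\cP$ and a sequence $X$ with law $\bx$, the rule erases $Z=X_1^a$ and writes a random word $V\in\cA^b$ in its place. The conditional law of $V$ given $X$ depends only on $X_{1-c}^{a+c}$ and, continuously, on $\bx$. The result is the sequence $Y$ with
\begin{equation}\label{eq:Y}
Y_i=X_i\ \ (i\le0),\qquad Y_1^b=V,\qquad Y_{b+i}=X_{a+i}\ \ (i\ge1).
\end{equation}
The \emph{size} of the type is $\sigma=a+b+2c+1$. We suppress the dependence of $a,b,c,\sigma$ on $\tau$. The following types are called \emph{standard}; in them $c=0$ unless stated otherwise.
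\begin{itemize}
\item Substitution: $a=b=1$, and $V$ is uniform on $\cA\setminus\{X_1\}$.
\item Tandem duplication of length $\ell$: $a=0$, $b=c=\ell$, and $V=X_{1-\ell}^0$. Thus $Y_i=X_{i-\ell}$ for all $i\ge1$.
\item Interspersed duplication of length $\ell$: $a=0$, $b=\ell$, and $V=\bu$ with probability $x^\bu$, independently of $X$.
\item Insertion of length $\ell$: $a=0$, $b=\ell$, and $V$ is uniform and independent of $X$.
\item Deletion of length $\ell$: $a=\ell$ and $b=0$.
\end{itemize}
Other examples are noisy and reverse-complement duplications, inversions, and context-dependent substitutions.

A \emph{local system} is given by a nonempty initial string and a probability distribution $(p_\tau)$ on countably many types, subject to two conditions:
\begin{itemize}
\item[\bf(A1)] The mean size $\bar\sigma=\sum_\tau p_\tau\sigma$ is finite.
\item[\bf(A2)] The mean growth $\lambda=\sum_\tau p_\tau(b-a)$ is positive.
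\end{itemize}
The system is \emph{standard} if all of its types are. In that case $q_0$, $q_\ell$, and $d_\ell$ denote the probabilities of a substitution, a tandem duplication of length $\ell\ge1$, and a deletion of length $\ell$. The TDS systems of~\cite{lou} with $q_0<1$, and all ID systems, are standard.

As in~\cite{lou}, strings are circular. We give each $\bs_n$, including $\bs_0$, a uniformly random origin. Let $L_n$ be its length and $\mu_n^\bu$ the number of cyclic occurrences of $\bu$ in it. The frequencies $x_n^\bu=\mu_n^\bu/L_n$ define $\bx_n\in\cP$. Let $\cF_n$ be generated by the history up to time $n$, excluding the choice of origin of $\bs_n$. Given $\cF_n$, the periodic extension $X$ of $\bs_n$ has law $\bx_n$.

In each step, an independent type is drawn and applied to $X$ and $\bx_n$. This gives $\by_n=VX_{a+1}^{L_n}$ if $a<L_n$. If $a\ge L_n$, we set $\by_n=V$ when $b>0$, and $\by_n=\bs_n$ when $b=0$. Then $\bs_{n+1}$ is a uniformly random rotation of $\by_n$. We write $\ev_\tau$ for expectation given that this step has type $\tau$.

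Following~\cite{lou}, define
\[
\cH_n=\frac{H(\bs_n)}{\ev L_n},\qquad \cH_\infty=\limsup_{n\to\infty}\cH_n.
\]
Any other convention for the origin changes $H(\bs_n)$ by at most $\ev\log L_n=O(\log n)$, and so does not affect our results. We need two simple facts, the second of which is the argument of~\cite[Theorem~1]{lou}.

\begin{lem}\label{lem:length}
In a local system, $L_n/n\to\lambda$ almost surely and in $L^1$.
\end{lem}
\begin{IEEEproof}
We have $b-a\le L_{n+1}-L_n\le b$, with equality on the left if $a<L_n$. So $\liminf L_n/n\ge\lambda$ almost surely. By (A1), the size of the $n$th mutation is almost surely $o(n)$, so $a<L_n$ in all but finitely many steps. This gives almost sure convergence. The upper bound on the increments gives uniform integrability.
\end{IEEEproof}

\begin{lem}\label{lem:mart}
In a standard system without substitutions and insertions, the symbol frequencies are martingales. They converge almost surely to a random distribution $\bnu$ on $\cA$.
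\end{lem}
\begin{IEEEproof}
Given $\cF_n$ and the type, $L_{n+1}$ is determined, and each copied or deleted symbol equals $u\in\cA$ with probability $x_n^u$. Hence $\ev_\tau[\mu_{n+1}^u|\cF_n]=L_{n+1}x_n^u$.
\end{IEEEproof}

\section{Stochastic Approximation and the Limits of $k$-mer Frequencies}\label{sec:SA}

\subsection{The Differential Equation}

Fix a word $\bu$ of length $k$. If $L_n\ge k+a$, a mutation removes the $k+a-1$ windows of length $k$ that start at positions $2-k,\dots,a$ of $X$. It creates the $k+b-1$ windows that start at positions $2-k,\dots,b$ of $Y$. Therefore
\begin{equation}\label{eq:drift}
\ev_\tau[\mu_{n+1}^\bu-\mu_n^\bu|\cF_n]=f_\tau^\bu(\bx_n)+(b-a)x_n^\bu,
\qquad
f_\tau^\bu(\bx)=\sum_{i=2-k}^{b}\bigl(\Pr(Y_i^{i+k-1}=\bu)-x^\bu\bigr),
\end{equation}
where $X$ has law $\bx$ in the definition of $f_\tau^\bu$. Whatever the value of $L_n$,
\begin{equation}\label{eq:jump}
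\sum_{\bu\in\cA^k}|\mu_{n+1}^\bu-\mu_n^\bu|\le2(k+\sigma).
\end{equation}
By (A1), $f^\bu=\sum_\tau p_\tau f_\tau^\bu$ is bounded and continuous on $\cP$. An \emph{entire solution} is a path $(\bz_t)_{t\in\mathbb R}$ in $\cP$ satisfying the ordinary differential equation (ODE) $dz_t^\bu/dt=f^\bu(\bz_t)$ for all words $\bu$.

\begin{lem}\label{lem:SA}
In a local system, almost surely, every limit point of $(\bx_n)$ lies on an entire solution that consists of limit points of $(\bx_n)$.
\end{lem}
\begin{IEEEproof}
By~\eqref{eq:drift}, \eqref{eq:jump}, and Lemma~\ref{lem:length}, the conditional mean of $\mu_{n+1}^\bu-\mu_n^\bu$ is $f^\bu(\bx_n)+\lambda x_n^\bu+o(1)$. The sum of the first $n$ centered increments is $o(n)$ almost surely. Indeed, the part coming from types with $\sigma\le K$ is a martingale with bounded increments. By~\eqref{eq:jump} and the strong law, the rest is at most $4n\sum_{\sigma>K}p_\tau(k+\sigma)+o(n)$ in absolute value, and $K$ is arbitrary. Thus, almost surely, for all $\bu$,
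\begin{equation}\label{eq:sum}
\lambda nx_n^\bu=\sum_{j<n}\bigl(f^\bu(\bx_j)+\lambda x_j^\bu\bigr)+o(n).
\end{equation}
It follows that the paths $t\mapsto\bx_{\lfloor ne^{\lambda t}\rfloor}$ are asymptotically equicontinuous on compact intervals. Every sequence of values of $n$ tending to infinity therefore has a subsequence along which these paths converge locally uniformly to a continuous path $\bz$ of limit points. By~\eqref{eq:sum},
\[
e^{\lambda t}z_t^\bu-e^{\lambda s}z_s^\bu=\int_s^te^{\lambda r}\bigl(f^\bu(\bz_r)+\lambda z_r^\bu\bigr)dr,
\]
so $\bz$ is an entire solution.
\end{IEEEproof}

\subsection{Convergence in Standard Systems}

\begin{thm}\label{thm:conv}
In every standard system, $\bx_n$ converges almost surely to some $\bxi\in\cP$ with $f(\bxi)=0$. Moreover:
\begin{enumerate}
\item If substitutions or insertions occur, $\bxi$ is the unique zero of $f$ in $\cP$.
\item If they do not, but interspersed duplications occur, $\bxi$ is the unique zero of $f$ with symbol distribution $\bnu$.
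\item If only tandem duplications and deletions occur, $\bxi$ is supported on sequences of period $g$, the greatest common divisor of the lengths that occur.
\end{enumerate}
\end{thm}

Let $\omega_j(\bx)=\Pr(X_0\ne X_j)$. As an example, for binary strings with substitutions and single-symbol tandem duplications and deletions, the ODE gives
\[
\frac{d\omega_j}{dt}=2q_0(1-2\omega_j)+jq_1(\omega_{j-1}-\omega_j)+jd_1(\omega_{j+1}-\omega_j).
\]
Deletions make short words depend on longer ones, so we cannot reduce to a finite matrix as in~\cite{lou}. We instead read the ODE as the backward equation of a Markov chain, which we control with Lemma~\ref{lem:chain} below.

\begin{IEEEproof}
Once convergence is known, $f(\bxi)=0$ follows from Lemma~\ref{lem:SA}.

\emph{Cases 1 and 2.} Let $\bz,\bz'$ be entire solutions. In Case~2, assume that they have the same symbol distribution at all times. By Lemmas~\ref{lem:mart} and~\ref{lem:SA}, and since a zero of $f$ is a constant solution, it suffices to show that $\bz=\bz'$.

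Let $\zeta$ be a primitive $m$th root of unity. For $\gamma\in\Z_m^k$, put $\hat z(\gamma)=\sum_{\bu\in\cA^k}z^\bu\zeta^{\gamma\cdot\bu}$. These coefficients determine the measure. Leading and trailing zeros of $\gamma$ do not matter, so we remove them and call the result a \emph{pattern}. Its \emph{weight} is its number of nonzero entries. We prove by induction on the weight $r$ that $e_t(\gamma)=\hat z_t(\gamma)-\hat z'_t(\gamma)$ vanishes for all $t$. This is clear for $r=0$, and for $r=1$ in Case~2.

Let $\gamma$ have weight $r$ and length $k$. By~\eqref{eq:drift}, $de_t(\gamma)/dt$ is a sum over types $\tau$ and windows $i$ of $p_\tau$ times the following terms.
\begin{itemize}
\item For a substitution, the term is $-\frac m{m-1}e_t(\gamma)$ if the affected entry of $\gamma$ is nonzero, and $0$ otherwise.
\item For a tandem duplication or a deletion of length $\ell$, only the $k-1$ windows with $i\le0$ contribute. Each cuts $\gamma$ in two. The term is $e_t(\gamma')-e_t(\gamma)$, where $\gamma'$ is obtained by moving the right part $\ell$ places to the left (duplication) or right (deletion) and adding entries that coincide. Either $\gamma'$ has weight $r$, or it has smaller weight and $e_t(\gamma')=0$.
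\item For an interspersed duplication, let $\gamma''$ be the part of $\gamma$ that falls in $V$, and let $\gamma'$ be the rest, closed up. The Fourier coefficient of the new window is $\hat z_t(\gamma')\hat z_t(\gamma'')$. If $\gamma''=0$, the term is $e_t(\gamma')-e_t(\gamma)$, and $\gamma'$ has length $k-\ell$. If $\gamma'=0$, the window lies inside $V$ and the term is $0$. Otherwise both parts have weight less than $r$, and the term is $-e_t(\gamma)$.
\item For an insertion, the term is $e_t(\gamma')-e_t(\gamma)$ if $\gamma''=0$, and $-e_t(\gamma)$ otherwise.
\end{itemize}
Thus $de_t/dt=Qe_t$, where $Q$ generates a Markov chain with killing on the patterns of weight $r$. Every pattern has a positive killing rate. To see this, take the window $i=2-k$, with a substitution or insertion in Case~1, and with an interspersed duplication in Case~2, where $r\ge2$.

We apply Lemma~\ref{lem:chain} with $\varphi(\gamma)=k$. Only tandem duplications and deletions can increase the length, and the upward drift due to a type is at most $p_\tau k\sigma$. For a fixed type and large $k$, all but $O(\sigma)$ of its $k+b-1$ terms change $\varphi$ by at most $a-b$. By (A1) and dominated convergence, the total drift is at most $(-\lambda+o(1))k$, uniformly over patterns of length $k$. So the lemma applies. For the chain started at $\gamma$, the process $s\mapsto e_{t-s}(C_s)$, set to $0$ upon killing and stopped at $T_N$, is a martingale bounded by $2$. Hence $|e_t(\gamma)|\le2\,\ev\varphi(C_{T_N})\to0$, which completes the induction.

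\emph{Case 3.} If $g$ divides $j$, then $\omega_j\le(j/g)\omega_g$. Only $k-1$ windows contribute to $f_\tau^\bu$, and on each of them $Y$ differs from $X$ with probability at most $k\omega_\ell$. Hence
\begin{equation}\label{eq:small}
|f_\tau^\bu|\le k,\qquad |f^\bu|\le k^2\bar\sigma\,\omega_g.
\end{equation}
If $L_n\ge2k$ and $\sigma\le L_n/2$, then~\eqref{eq:drift} gives $\ev_\tau[x_{n+1}^\bu-x_n^\bu|\cF_n]=f_\tau^\bu(\bx_n)/L_n+O(k\sigma/L_n^2)$. By (A1) and Lemma~\ref{lem:length}, $\sum_n\sum_{\sigma>L_n/2}p_\tau$ is almost surely finite. So
\begin{equation}\label{eq:almost}
\ev[x_{n+1}^\bu-x_n^\bu|\cF_n]=\frac{f^\bu(\bx_n)}{L_n}+\epsilon_n^\bu,\qquad\sum_n|\epsilon_n^\bu|<\infty\ \text{ almost surely}.
\end{equation}
Summing $f^\bu$ over the words of length $j+1$ whose end symbols differ gives
\begin{equation}\label{eq:distance}
(Q\omega)_j=j\sum_{\ell\ge1}q_\ell(\omega_{|j-\ell|}-\omega_j)+j\sum_{\ell\ge1}d_\ell(\omega_{j+\ell}-\omega_j).
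\end{equation}
This defines a chain on the positive multiples of $g$, killed when it reaches $0$.

We claim that $0$ is accessible from every state. Suppose it is not accessible from $j$. By (A2), some duplication length $\ell_0$ occurs. Let $R$ be the set of residues modulo $\ell_0$ of the states accessible from $j$. By repeatedly subtracting $\ell_0$, the least nonnegative representative $r$ of each such residue is accessible. So $0\notin R$. The jump $r\to\ell_0-r$ shows that $R=-R$. The other jumps then show that $R$ is invariant under translation by every length that occurs, and hence by $g$. This forces $0\in R$, a contradiction.

For $\varphi(j)=j$, the drift is $(-\lambda+o(1))j$ and the upward drift is at most $\bar\sigma j$. Start the chain at $g$, and use Lemma~\ref{lem:chain} to choose $N$ with $\ev C_{T_N}\le g/2$. Let $\theta_j$ be the expected time spent at $j$ before $T_N$. By Dynkin's formula, for every $\bx\in\cP$,
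\[
\sum_{j\le N}\theta_j(Q\omega)_j=\ev\,\omega_{C_{T_N}}-\omega_g\le-\omega_g/2.
\]

We now use the Robbins--Siegmund theorem~\cite{rs}. It states that if $U_n,A_n,B_n\ge0$ are adapted, $\ev[U_{n+1}|\cF_n]\le U_n-A_n+B_n$, and $\sum B_n<\infty$ almost surely, then almost surely $U_n$ converges and $\sum A_n<\infty$. With $U_n=\sum_j\theta_j\omega_j(\bx_n)$ and~\eqref{eq:almost}, it gives $\sum_n\omega_g(\bx_n)/L_n<\infty$. With $U_n=x_n^\bu$ and~\eqref{eq:small}, it then shows that $x_n^\bu$ converges. Since $\sum_n1/L_n=\infty$, the limit satisfies $\omega_g(\bxi)=0$.
\end{IEEEproof}

\begin{lem}\label{lem:chain}
Let $C_t$ be a continuous-time Markov chain with killing on a countable set, with finite total rate at each state. Let $\varphi\ge1$ be a function with finite sublevel sets, and set $\varphi=0$ upon killing. Suppose that killing is accessible from every state, and that for some $\epsilon,B>0$ the drift $Q\varphi$ is at most $-\epsilon\varphi$ outside a finite set, while the part of the drift due to upward jumps is at most $B\varphi$ everywhere. Let $T_N$ be the first time at which the chain is killed or $\varphi>N$. Then, from every starting state, $\ev T_N<\infty$ and $\ev\varphi(C_{T_N})\to0$ as $N\to\infty$.
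\end{lem}
\begin{IEEEproof}
Every state is transient, so the expected time spent in the finite exceptional set is finite. Dynkin's formula at time $\min(T_N,t)$, followed by $t\to\infty$, gives
\[
\ev\varphi(C_{T_N})+\epsilon\,\ev\int_0^{T_N}\varphi(C_t)\,dt\le B'
\]
with $B'$ independent of $N$. So $\ev T_N<\infty$, and $\Pr(\varphi(C_{T_N})\ne0)\le B'/N$. Moreover, the total size $\Sigma$ of all upward jumps made by time $T_N$ for some $N$ has mean at most $BB'/\epsilon$. Since $\varphi(C_{T_N})\le\varphi(C_0)+\Sigma$, dominated convergence finishes the proof.
\end{IEEEproof}

\section{The Entropy of Local Systems}\label{sec:ent}

The following is our main theorem.

\begin{thm}\label{thm:main}
In every local system,
\begin{equation}\label{eq:main}
\lim_{k\to\infty}\limsup_{n\to\infty}\bigl|\cH_n-\ev h_k(\bx_n)\bigr|=0.
\end{equation}
If $\bx_n$ converges in distribution to $\bxi$, as it does in every standard system, then $\cH_n$ converges and
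\[
\cH_\infty=\ev\,h(\bxi).
\]
If in addition the sizes of the types are bounded, then $\ev h_k(\bxi)-\cH_\infty=O(1/k)$.
\end{thm}

The theorem is false for general sequences of random strings. For example, as observed in~\cite{lou}, deterministic De Bruijn sequences have uniform frequencies and zero entropy. The property of local systems that we use is that a mutation can be undone once its position and the erased word are known. If the mutation creates a rare word, then its position is cheap to describe, and so the mutation must have increased the entropy of the string. Lemma~\ref{lem:undo} below makes this precise, and Lemma~\ref{lem:window} sums it over all new windows.

\begin{IEEEproof}
The upper bound is the usual counting argument, which also underlies~\cite[Theorem~10]{lou}. Consider the strings of length $L$ with given cyclic $k$-mer counts. Under the Markov chain of order $k-1$ defined by these counts, each such string has probability at least $m^{-Lh_k}$, given its first $k-1$ symbols. So there are at most $m^{k-1+Lh_k}$ such strings. The $m^k$ counts of $\bs_n$ have mean $O(n)$, and hence entropy $O(\log n)$. By Lemma~\ref{lem:length},
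\begin{equation}\label{eq:upper}
\cH_n\le\ev h_k(\bx_n)+o(1).
\end{equation}

For the lower bound, put $v_k(n)=\ev H_k(\bx_n)/k$ and $\bar v_k(n)=\frac1n\sum_{j<n}v_k(j)$. Sum the inequality of Lemma~\ref{lem:window} over the first $n$ steps and divide by $\lambda kn$. Using Lemma~\ref{lem:length}, $\cH_n\le1+o(1)$, and $1/k\le\delta\le\eta(\delta,k)/\lambda$, we obtain
\begin{equation}\label{eq:key}
v_k(n)\le\cH_n+\frac1n\sum_{j<n}\bigl(v_k(j)-\ev h_k(\bx_j)\bigr)+\frac{C'\eta(\delta,k)}\lambda+o(1),
\end{equation}
with $C'$ an absolute constant. The average in~\eqref{eq:key} equals $(k-1)(\bar v_{k-1}(n)-\bar v_k(n))$.

Let $\epsilon>0$. By (A1), we can choose $\delta$ and then $k_0\ge\max(2,1/\delta)$ so that $C'\eta(\delta,k)/\lambda\le\epsilon$ for all $k\ge k_0$. Choose $K$ with $\sum_{k=k_0}^K1/(k-1)\ge1/\epsilon$. The differences $\bar v_{k-1}(n)-\bar v_k(n)$ are nonnegative and sum to at most $1$. So for each $n$ there is $k\in[k_0,K]$ for which the average in~\eqref{eq:key} is at most $\epsilon$. For every $k'\ge K$, it follows that
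\[
\ev h_{k'}(\bx_n)\le v_K(n)\le\cH_n+2\epsilon+o(1).
\]
Together with~\eqref{eq:upper}, this proves~\eqref{eq:main}.

If $\bx_n$ converges in distribution, then $\ev h_k(\bx_n)\to\ev h_k(\bxi)$, and these limits decrease to $\ev h(\bxi)$. This proves the second claim. In that case, letting $n\to\infty$ in~\eqref{eq:key} gives $\ev h_k(\bxi)\le\cH_\infty+C'\eta(\delta,k)/\lambda$. The last claim follows by taking $\delta=\max_\tau\sigma/k$.
\end{IEEEproof}

Define the entropy gain of a type by
\[
G_{n,\tau}=H(\bs_{n+1}\mid\text{this step has type }\tau)-H(\bs_n).
\]
We have
\begin{equation}\label{eq:gain}
\sum_\tau p_\tau G_{n,\tau}\le H(\bs_{n+1})-H(\bs_n),\qquad G_{n,\tau}\ge-2\sigma.
\end{equation}
The first inequality holds because conditioning reduces entropy. For the second, note that given $\tau$ and $\by_n$, there are at most $m^a$ possibilities for $\bs_n$ with $L_n>a$, and at most $2m^a$ with $L_n\le a$. A random rotation does not decrease entropy.

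In the next two lemmas, $Y$ denotes the periodic extension of $\by_n$. On any fixed interval it agrees with~\eqref{eq:Y} once $L_n$ is large. For a fixed type, Lemma~\ref{lem:length} and~\eqref{eq:jump} show that the distance between $\bx_{n+1}$ and $\bx_n$ tends to $0$ in probability.

\begin{lem}\label{lem:undo}
Fix a type $\tau$ and an interval $W=[i,j]$ with $i\le1-c$ and $j\ge b+c$. Then, as $n\to\infty$,
\[
\ev_\tau\log\frac1{x_{n+1}^{Y_W}}\le G_{n,\tau}+\ev H_{|W|-b+a}(\bx_n)+o(1).
\]
\end{lem}
\begin{IEEEproof}
We condition on the type throughout. Let $J$ be the rotation that takes $\by_n$ to $\bs_{n+1}$. Put $W'=[i,j-b+a]$ and $R=(X_{W'},V)$. On the one hand,
\[
H(\bs_n,V,J)=H(\bs_n)+H(V|\bs_n)+\ev\log L_{n+1}.
\]
On the other hand, suppose $L_n>|W|+a$. Then $R$ determines $Y_W$ and the erased word $Z$. Given $\bs_{n+1}$ and $R$, there are at most $\mu_{n+1}^{Y_W}$ possibilities for $J$, and each determines $\bs_n$. The event $L_n\le|W|+a$ has vanishing probability, and on it $(\bs_n,V,J)$ takes boundedly many values. Hence
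\[
H(\bs_n,V,J)\le H(\bs_{n+1})+H(R|\bs_{n+1})+\ev\log\mu_{n+1}^{Y_W}+o(1).
\]
Since $W'$ contains $[1-c,a+c]$, we have $H(R|\bx_n)=\ev H_{|W'|}(\bx_n)+H(V|\bs_n)$. It thus remains to show that $H(R|\bs_{n+1})\le H(R|\bx_n)+o(1)$.

Let $P_\bx$ be the law of $R$ when $X$ has law $\bx$. It is a uniformly continuous function of $\bx\in\cP$. For fixed $\epsilon>0$, we therefore have $P_{\bx_{n+1}}+\epsilon\ge P_{\bx_n}$ with probability tending to $1$. Since $\bx_{n+1}$ is a function of $\bs_{n+1}$, Gibbs' inequality gives
\[
H(R|\bs_{n+1})\le\ev\log\frac{1+\epsilon m^{|W'|+b}}{P_{\bx_{n+1}}(R)+\epsilon}\le H(R|\bx_n)+\log\bigl(1+\epsilon m^{|W'|+b}\bigr)+o(1).
\]
Now let $\epsilon\to0$.
\end{IEEEproof}

\begin{lem}\label{lem:window}
Fix $0<\delta\le1$ and $k\ge1/\delta$, and let $\eta(\delta,k)=\delta\bar\sigma+\delta^{-1}\sum_{\sigma>\delta k}p_\tau\sigma$. There is a function $F$ on $\cP$ with $|F-H_k|\le2$ such that $\Psi_n=L_nF(\bx_n)$ satisfies
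\[
\ev[\Psi_{n+1}-\Psi_n]\le(1+\delta)k\bigl(H(\bs_{n+1})-H(\bs_n)\bigr)+\lambda\,\ev\bigl[H_k(\bx_n)-kh_k(\bx_n)\bigr]+Ck\,\eta(\delta,k)+o(1)
\]
as $n\to\infty$, where $C$ is an absolute constant.
\end{lem}
\begin{IEEEproof}
In this proof all $O(\cdot)$ constants are absolute, and $H_k$ and $h_k$ are evaluated at $\bx_n$. Put $\epsilon=m^{-2k}$ and
\[
F(\bx)=-\sum_{\bu\in\cA^k}(x^\bu+\epsilon)\log(x^\bu+\epsilon),\qquad\psi(\bu)=-\log(x_n^\bu+\epsilon).
\]
Then
\begin{equation}\label{eq:psi}
|\psi|\le2k,\qquad\epsilon\sum_\bu|\psi(\bu)|\le1,\qquad0\le H_k-\sum_\bu x_n^\bu\psi(\bu)\le2m^{-k}.
\end{equation}
The same estimates hold at any point of $\cP$, so $|F-H_k|\le2$. Bounding the concave function $F$ by its tangent at $\bx_n$ gives
\begin{equation}\label{eq:tangent}
\Psi_{n+1}-\Psi_n\le\sum_\bu\psi(\bu)(\mu_{n+1}^\bu-\mu_n^\bu)+(L_{n+1}-L_n)\,\epsilon\sum_\bu\psi(\bu).
\end{equation}

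First consider a type with $\sigma\le\delta k$. For $2-k\le i\le b$, let
\[
W_i=[i,i+k-1],\qquad W_i^+=[\min(i,1-c),\max(i+k-1,b+c)].
\]
Then $\sum_i(|W_i^+|-k)=O(\sigma^2)$. With probability tending to $1$, we have $x_n^\bu+\epsilon\ge x_{n+1}^\bu$ for all $\bu\in\cA^k$. Also, extending a word does not increase its frequency. So Lemma~\ref{lem:undo} for $W_i^+$, together with~\eqref{eq:concave}, yields
\[
\ev_\tau\psi(Y_{W_i})\le G_{n,\tau}+\ev H_k-(b-a)\ev h_k+|W_i^+|-k+o(1).
\]
This bounds the contribution to~\eqref{eq:tangent} of each of the $k+b-1$ new windows. By~\eqref{eq:psi}, each of the $k+a-1$ removed windows contributes at most $-\ev H_k+2m^{-k}$. Therefore
\[
\ev_\tau[\Psi_{n+1}-\Psi_n]\le(k+b-1)G_{n,\tau}+(b-a)\ev[H_k-kh_k]+O(\sigma^2)+o(1).
\]
We have $0\le(1+\delta)k-(k+b-1)\le2\delta k$ and $G_{n,\tau}\ge-2\sigma$, so
\begin{equation}\label{eq:pertype}
\ev_\tau[\Psi_{n+1}-\Psi_n]\le(1+\delta)kG_{n,\tau}+(b-a)\ev[H_k-kh_k]+O(\delta k\sigma)+o(1).
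\end{equation}

For an arbitrary type, \eqref{eq:jump} and~\eqref{eq:tangent} show that the left side of~\eqref{eq:pertype} is at most $O(k(k+\sigma))$, while the first two terms on the right are at least $-O(k\sigma)$. So the $o(1)$ terms above can be taken uniformly bounded over the types with $\sigma\le\delta k$. It also follows that for $\sigma>\delta k$, inequality~\eqref{eq:pertype} holds with its last two terms replaced by $O(k\sigma/\delta)$. Averaging over $\tau$ and using~\eqref{eq:gain} proves the lemma.
\end{IEEEproof}

\section{Tandem Duplication with Substitution and Deletion}\label{sec:TDS}

In this section, the only mutations are substitutions, tandem duplications, and deletions. If $q_0=0$, Theorems~\ref{thm:conv} and~\ref{thm:main} give $\cH_\infty=0$. We therefore assume $q_0>0$. Then $\bxi$ is deterministic, and we write $H_k,h_k,h$ for the values at $\bxi$. The limit set $\Gamma_k$ consists of the $k$-mer distribution of $\bxi$ alone. By~\cite[Remark~11]{lou} and Theorem~\ref{thm:main},
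\[
\ccap(\Gamma_k)=h_k,\qquad\cH_\infty=h.
\]
Sums over $\ell$ run over $\ell\ge1$.

\subsection{Definitions}

Let $X$ have law $\bxi$, and let $Y$ be given by~\eqref{eq:Y}. A finite interval $W$ is \emph{active} for a substitution if it contains $1$. It is active for a duplication or deletion if it contains both $0$ and $1$. There are $k$ and $k-1$ active intervals of length $k$, respectively. We write $\sum_W$ for the sum over them. The equation $f(\bxi)=0$ reads
\begin{equation}\label{eq:stat}
\sum_\tau p_\tau\sum_W\Pr(Y_W=\bu)=(k-1+q_0)\,\xi^\bu,\qquad\bu\in\cA^k.
\end{equation}
If $\xi^\bu=0$, then by~\eqref{eq:stat} the same holds for all words at Hamming distance one from $\bu$. It follows that every word has positive probability.

Write $D(U\|U')$ for the relative entropy between the laws of $U$ and $U'$. For an active $W$, define
\[
w_\tau(W)=\begin{cases}
D(Y_W\|X_W)+H(Y_W)-H(X_W)&\text{for a substitution},\\
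D(Y_W\|X_W)&\text{for a duplication},\\
D(Y_W\|X_W)+I(Z;Y_W)&\text{for a deletion}.
\end{cases}
\]
The first expression is the average over nonzero $r\in\Z_m$ of $D(X_W^{(r)}\|X_W)$, where $X^{(r)}$ is obtained from $X$ by adding $r$ to $X_1$. Hence, in all three cases, $w_\tau(W)$ is nonnegative and does not decrease when $W$ grows. Let
\[
w_\tau=\sup_Ww_\tau(W),\qquad w=\sum_\tau p_\tau w_\tau,\qquad S_k=\sum_\tau p_\tau\sum_Ww_\tau(W),
\]
where the supremum is over active intervals of all lengths.

\subsection{Bounds on Entropy}

\begin{thm}\label{thm:rate}
Let $\bar\ell_k=\lambda^{-1}\sum_\ell\ell\min(\ell,2k)\,q_\ell$. For every $k\ge2$,
\[
\Bigl(1-\frac{\bar\ell_k}k\Bigr)\ccap(\Gamma_k)\le\cH_\infty\le\ccap(\Gamma_k).
\]
\end{thm}

Since $\bar\ell_k\le\bar\ell$, this proves~\eqref{eq:intro}. Even if $\bar\ell$ is infinite, $\bar\ell_k=o(k)$ by (A1). As an example, take the binary system with $q_0=\alpha$ and $q_1=1-\alpha$. With $H_{\rm b}$ the binary entropy function, the value of $\ccap(\Gamma_2)$ found in~\cite{lou} gives
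\begin{equation}\label{eq:example}
\frac12H_{\rm b}\Bigl(\frac{2\alpha}{1+3\alpha}\Bigr)\le\cH_\infty\le H_{\rm b}\Bigl(\frac{2\alpha}{1+3\alpha}\Bigr).
\end{equation}

\begin{IEEEproof}
The upper bound is $h\le h_k$. For the lower bound, multiply~\eqref{eq:stat} by $-\log\xi^\bu$ and sum over $\bu$ to obtain
\[
\sum_\tau p_\tau\sum_W\bigl(D(Y_W\|X_W)+H(Y_W)-H_k\bigr)=0.
\]
For a deletion of length $\ell$, the pair $(Y_W,Z)$ is a block of $k+\ell$ symbols of $X$. So $H(Y_W)=H_{k+\ell}-H_\ell+I(Z;Y_W)$. For a duplication of length $\ell$, put $E_{k,\ell}=\sum_W(H_k-H(Y_W))$. Then
\begin{equation}\label{eq:balance}
S_k=\sum_\ell q_\ell E_{k,\ell}+(k-1)\sum_\ell d_\ell(H_k+H_\ell-H_{k+\ell}).
\end{equation}

We first estimate $E_{k,\ell}$. For $W=[1-j,k-j]$ with $1\le j\le k-1$, the word $Y_W$ lists the symbols of $X$ on $[1-j,0]\cup[1-\ell,k-j-\ell]$. If $\ell\le k$, this set is an interval of length $k-o_j$, where $o_j=\min(j,k-j,\ell,k-\ell)$. Since $\sum_jo_j=\ell(k-\ell)$,
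\begin{equation}\label{eq:overlap}
\ell(k-\ell)h_k\le E_{k,\ell}\le\ell(k-\ell)h_{k-\ell+1}\qquad(\ell\le k).
\end{equation}
If $\ell>k$, the set lies in $[1-\ell,0]$, and~\eqref{eq:concave} gives $E_{k,\ell}\ge-(k-1)(\ell-k)h_k$. In both cases,
\[
E_{k,\ell}\ge\ell\bigl(k-\min(\ell,2k)\bigr)h_k,\qquad|E_{k,\ell}|\le k\ell.
\]
Put $\lambda_-=\sum_\ell\ell d_\ell$ and $\kappa=\sum_\ell d_\ell H_\ell$. Using $H_{k+\ell}-H_k\le\ell h_k$ in~\eqref{eq:balance}, we find
\begin{equation}\label{eq:Slower}
S_k\ge(k\lambda+\lambda_--\lambda\bar\ell_k)h_k+(k-1)\kappa.
\end{equation}

We next identify $w$. By~\eqref{eq:balance}, \eqref{eq:overlap}, and dominated convergence, $S_k/k\to\lambda h+\kappa$. On the other hand, $S_k\le kw$. All but boundedly many active intervals of length $k$ contain any given interval, so monotonicity and Fatou's lemma give $\liminf S_k/k\ge w$. Hence
\begin{equation}\label{eq:w}
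w=\lambda h+\kappa.
\end{equation}

Finally, a deletion of length $\ell$ has only $k-1$ active intervals of length $k$, and it satisfies $w_\tau\ge I(Z;X_{-\infty}^0)=H_\ell-\ell h$. Therefore
\[
S_k\le kw-(\kappa-\lambda_-h)=(k\lambda+\lambda_-)h+(k-1)\kappa.
\]
Comparing with~\eqref{eq:Slower} gives $(k\lambda+\lambda_-)(h_k-h)\le\lambda\bar\ell_kh_k$, and the theorem follows.
\end{IEEEproof}

\subsection{Optimality of the Bounds}

We first show that the constant in~\eqref{eq:intro} is attained in the limit of rare substitutions.

\begin{thm}\label{thm:sharp}
Let $(\tilde q_\ell)$ be a distribution on the positive integers with largest support point $\ell^*$. Consider the TDS system with $q_0=\alpha$ and $q_\ell=(1-\alpha)\tilde q_\ell$, for which $\bar\ell$ does not depend on $\alpha$. As $\alpha\to0$,
\[
\cH_\infty=(1+o(1))\,\frac\alpha\lambda\log\frac1\alpha,
\]
and for every $k>\ell^*$,
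\[
\limsup_{\alpha\to0}\frac{\cH_\infty}{\ccap(\Gamma_k)}\le1-\frac{\bar\ell}{k+\ell^*-1}.
\]
\end{thm}

Thus no constant smaller than $\bar\ell$ works in~\eqref{eq:intro} for all $k$ and $\alpha$. If $\ell^*=1$, the ratio tends to exactly $1-1/k$ for each $k\ge2$. In particular, the lower bound in~\eqref{eq:example} is asymptotically exact as $\alpha\to0$, and the upper bound is too large by a factor of two.

\begin{IEEEproof}
Fix $K\ge2\ell^*$. With constants that do not depend on $\alpha$, we claim that
\begin{equation}\label{eq:SK}
S_K=K\alpha\log(1/\alpha)+O(\alpha).
\end{equation}
Let $g$ be the greatest common divisor of the duplication lengths. The chain~\eqref{eq:distance} with rates $\tilde q_\ell$ stays in $\{g,2g,\dots,\ell^*\}$ until it is killed, and killing is accessible. So its generator $\tilde Q$ on this set is invertible. Since $f(\bxi)=0$, we have $(1-\alpha)\tilde Q\omega=O(\alpha)$ at $\bxi$. Hence $\omega_g(\bxi)=O(\alpha)$.

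Let $W$ be active and of length $K$. By~\eqref{eq:stat}, $\Pr(Y_W=\bu)\le(K/p_\tau)\xi^\bu$. For a duplication, $Y_W\ne X_W$ with probability $O(\alpha)$. Bounding relative entropy by the $\chi^2$ divergence gives
\[
w_\tau(W)\le\frac K{p_\tau\ln m}\sum_\bu\bigl|\Pr(Y_W=\bu)-\xi^\bu\bigr|=O(\alpha).
\]
For a substitution, $w_\tau(W)=D(Y_W\|X_W)+O(1)$ and $D(Y_W\|X_W)\le\log(K/\alpha)$. The word $X_W$ fails to have period $g$ with probability $O(\alpha)$. Since $K\ge2g$, the word $Y_W$ fails to have period $g$ with probability $1-O(\alpha)$. By data processing, $D(Y_W\|X_W)\ge\log(1/\alpha)-O(1)$. This proves~\eqref{eq:SK}.

By~\eqref{eq:Slower} and~\eqref{eq:w}, we have $S_K/K\le\lambda h\le\lambda h_K\le S_K/(K-\bar\ell)$. Letting $\alpha\to0$ and then $K\to\infty$ gives the first assertion. For the second, take $K=k+\ell^*-1$. By~\eqref{eq:balance} and~\eqref{eq:overlap}, $S_K\le\lambda(K-\bar\ell)h_k$. Hence $h/h_k\le(K-\bar\ell)\lambda h/S_K$, which tends to $1-\bar\ell/K$.
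\end{IEEEproof}

In Theorem~\ref{thm:sharp}, the substitution probability is small in terms of $k$. The next theorem shows that the order $1/k$ cannot be improved even for a fixed system.

\begin{thm}\label{thm:phase}
Consider the binary TDS system with $q_0=\alpha$ and $q_1=1-\alpha$. As $k\to\infty$,
\[
\ccap(\Gamma_k)-\cH_\infty=\begin{cases}\Theta(1/k)&\text{if }0<\alpha<1/5,\\ o(1/k)&\text{if }1/5<\alpha<1.\end{cases}
\]
\end{thm}
\begin{IEEEproof}
We write the symbols as signs $\pm1$, and represent $\bxi$ on a coalescent point process (see, e.g.,~\cite{lambert}). Let $t=(t_i)_{i\in\Z}$ be independent exponential variables of rate $1-\alpha$. At height $s\ge0$, divide $\Z$ into blocks by cutting between $i$ and $i+1$ whenever $t_i>s$. As $s$ grows, the blocks merge and form a tree with leaf set $\Z$. Place marks on its edges at rate $2\alpha$, each carrying an independent uniform sign. Give every point the sign of the first mark above it, and let $X_i$ be the sign of leaf $i$. Thus signs flip along the edges at rate $\alpha$.

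The first event above $k$ consecutive leaves is either a mark on one of their $k$ lines or the merging of one of the $k-1$ adjacent pairs. Conditioning on this event and using lack of memory gives~\eqref{eq:stat}. By the uniqueness in Theorem~\ref{thm:conv}, $X$ has law $\bxi$. With $\beta=4\alpha/(1-\alpha)$,
\[
\rho(j):=\ev X_0X_j=\ev e^{-4\alpha\max(t_0,\dots,t_{j-1})}=\prod_{i=1}^j\frac i{i+\beta}=\Theta\bigl((j+1)^{-\beta}\bigr).
\]
Note that $\beta<1$ if and only if $\alpha<1/5$.

\emph{Suppose $\beta<1$.} The upper bound is Theorem~\ref{thm:rate}. For the lower bound, we first estimate fourth moments. For leaves $i_1\le i_2\le i_3\le i_4$, the merging heights $T_1,T_2,T_3$ of consecutive pairs are independent. Given $t$, the mean of $X_{i_1}X_{i_2}X_{i_3}X_{i_4}$ is $e^{-2\alpha\Lambda}$, where $\Lambda$ is the total length of the edges with an odd number of these leaves below them, counted with multiplicity. This length is at least twice the sum of the two smallest $T_i$. So $e^{-2\alpha\Lambda}\le\sum_{i<j}e^{-4\alpha(T_i+T_j)}$, and
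\[
\ev(X_1+\dots+X_N)^4=O\Bigl(N^2\Bigl(\sum_{j<N}\rho(j)\Bigr)^2\Bigr)=O(N^{4-2\beta}).
\]

Let $N=rk$ for a positive integer $r$, and put
\[
U^-=N^{\beta/2-1}\sum_{i=1-N}^0X_i,\qquad B=X_1^k,\qquad U^+=N^{\beta/2-1}\sum_{i=k+N+1}^{k+2N}X_i.
\]
The variables $U^\pm$ have mean zero and bounded fourth moments, while $\ev U^-U^+\ge N^\beta\rho(4N)$ is bounded away from zero. By the Cauchy--Schwarz inequality, the total variation distance between the law of $(U^-,U^+)$ and the product of its marginals is at least some $c_0>0$ that does not depend on $r$ or $k$.

On the other hand, $B$ and $U^+$ are nearly independent. Let $T'=\max(t_1,\dots,t_{k-1})$ and $T=\max(t_k,\dots,t_{k+N})$. Define $B'$ like $B$, but with independent new marks above height $T$. Given $t$, the variables $B'$ and $U^+$ are independent, and their laws depend on disjoint sets of the $t_i$. Hence they are independent, and $B'$ has the law of $B$. Moreover,
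\[
\Pr(B'\ne B)\le\ev e^{-2\alpha\max(T-T',0)}.
\]
The maximum of $j$ of the $t_i$ is $(\ln j)/(1-\alpha)$ plus a tight error. So this probability tends to $0$ as $r\to\infty$, uniformly in $k\ge2$. Fix $r$ so that it is at most $c_0/2$.

By the triangle inequality, the law of $(U^-,B,U^+)$ is then at distance at least $c_0/2$ from the law with the same $(U^-,B)$ and $(B,U^+)$ marginals under which $U^-$ and $U^+$ are independent given $B$. By Pinsker's inequality, $I(U^-;U^+|B)$ is bounded away from zero. The lower bound follows, because
\[
I(U^-;U^+|B)\le I\bigl(X_{-\infty}^0;X_{k+1}^{k+2N}\big|X_1^k\bigr)=\sum_{j=k+1}^{k+2N}(h_j-h)\le2rk(h_k-h).
\]

\emph{Suppose $\beta>1$.} We use the following result of Evans, Kenyon, Peres, and Schulman~\cite{ekps}. Suppose that a uniform sign is sent from the root of a finite tree, with independent symmetric flips on the edges, whose probabilities may depend on the edge. Then the mutual information in bits between the root and a set of leaves is at most the sum of the squared correlations between the root and these leaves.

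Given $t$, the law of $X_{-\infty}^0$ depends only on $(t_i)_{i\le0}$, and that of $X_1^k$ only on $(t_i)_{i\ge1}$. These two families are independent, so the chain rule gives $I(X_{-\infty}^0;X_1^k)\le I(X_{-\infty}^0;X_1^k|t)$. Leaf $i\ge1$ joins the ancestral line of leaf $0$ at height $\max(t_0,\dots,t_{i-1})$. Group the leaves $1,\dots,k$ by their joining points. Given $t$ and the signs at these points, the groups are independent of each other and of $X_{-\infty}^0$, and each depends only on the sign at its own joining point. Applying the cited result to each group, we get
\[
\sum_{j=1}^k(h_j-h)=I(X_{-\infty}^0;X_1^k)\le\sum_{i=1}^k\ev e^{-4\alpha\max(t_0,\dots,t_{i-1})}\le\sum_{i\ge1}\rho(i)<\infty.
\]
Since $h_j-h$ is nonincreasing and summable, it is $o(1/j)$.
\end{IEEEproof}

\section{Interspersed Duplication}\label{sec:ID}

For ID systems, the method of~\cite{lou} gives only the trivial bound on the entropy. We now obtain the exact value, also in the presence of other mutations.

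\begin{thm}\label{thm:ID}
Consider a standard system without tandem duplications. If substitutions or insertions occur, then $\cH_\infty=1$. Otherwise,
\[
\cH_\infty=\ev H(\bnu),
\]
where $H(\bnu)$ is the entropy of the limiting symbol distribution. In particular, in an ID system with duplication lengths less than $M$,
\[
H_1(\bx_0)-\frac{(m-1)(M-1)}{L_0\ln m}\le\cH_\infty\le H_1(\bx_0).
\]
\end{thm}

For binary duplications of length one, $\bnu$ has a beta distribution, and we recover the formula of~\cite{polya}.

\begin{IEEEproof}
If $X$ is iid, then so is the result $Y$ of an interspersed duplication or a deletion, with the same symbol distribution. If $X$ is also uniform, the same holds for substitutions and insertions. These laws are therefore zeros of $f$. By (A2), we are in Case~1 or~2 of Theorem~\ref{thm:conv}. So $\bxi$ is iid, with symbol distribution uniform or $\bnu$, respectively. The formulas now follow from Theorem~\ref{thm:main}.

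In an ID system, Lemma~\ref{lem:mart} gives $\ev\nu^u=x_0^u$. Hence
\[
0\le H_1(\bx_0)-\ev H(\bnu)=\ev\sum_u\nu^u\log\frac{\nu^u}{x_0^u}\le\frac1{\ln m}\sum_u\frac{\operatorname{Var}\nu^u}{x_0^u},
\]
where the sums are over the symbols that occur in $\bs_0$. Condition on the sequence of duplication lengths, under which $x_n^u$ is still a martingale. A step of length $\ell$ adds a sum of $\ell$ Bernoulli variables with mean $x_n^u$ to $\mu_n^u$. So the variance of $x_{n+1}^u-x_n^u$ is at most
\[
\frac{\ell^2}{L_{n+1}^2}\,\ev[x_n^u(1-x_n^u)]\le(M-1)\Bigl(\frac1{L_n}-\frac1{L_{n+1}}\Bigr)x_0^u(1-x_0^u).
\]
Summing over $n$ gives $\operatorname{Var}\nu^u\le(M-1)x_0^u(1-x_0^u)/L_0$, and the bound follows.
\end{IEEEproof}

\section{Conclusion}\label{sec:con}

We showed that the entropy of a growing local mutation system is determined by its $k$-mer frequencies, and that these frequencies converge in all standard systems. For tandem duplication with substitution, this proves the conjecture of~\cite{lou} in a quantitative form: the relative error of the $k$th bound is at most $\bar\ell/k$, and this is optimal. The entropy of a TDS system with bounded lengths can therefore be computed to any prescribed accuracy by solving a finite linear system, although we have no closed form for it.

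Some questions remain. Theorem~\ref{thm:phase} does not cover $\alpha=1/5$, where we know only the bound $O(1/k)$. We have not estimated how fast $\cH_n$ converges. Finally, in our model the change in length caused by a mutation does not depend on the symbols involved, and it would be interesting to extend Theorem~\ref{thm:main} to systems in which it does.

\end{document}
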